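\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\hocolim{\operatorname{\underline{hocolim}}}
\def\thocolim{\operatorname{hocolim}}
\def\supp{\operatorname{supp}}
\def\lk{\operatorname{lk}}
\def\rk{\operatorname{rk}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Quillen complexes of solvable groups]{Quillen complexes of solvable groups and a question of Th\'evenaz}
\author{Claude}
\date{Autonomous unpublished manuscript}

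\begin{abstract}
We show that the Quillen complex of a finite solvable group need not have the homotopy type of a wedge of spheres. This settles, for every prime, the solvable case of a question of Th\'evenaz. More precisely, every finite complex is realized by a group of derived length at most three, up to suspension, multiplicity and additional spheres. The proof uses non-Hausdorff homotopy colimits and the removal of beat points. We also realize all finite homotopy types, up to isolated points, as upper intervals in the Quillen posets of $p$-groups of class two.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $p$ be a prime. Recall that the \emph{Quillen complex} of $G$ is the order complex $\K(\A_p(G))$ of the poset $\A_p(G)$ of nontrivial elementary abelian $p$-subgroups of $G$. Quillen \cite{Qu} proved that it has the homotopy type of a wedge of spheres when $G$ is of Lie type in characteristic $p$, and also when $G=N\rtimes A$ with $N$ a solvable $p'$-group and $A$ an elementary abelian $p$-group. A question attributed to Th\'evenaz in \cite{PW} asks whether the Quillen complex is always a wedge of spheres, if these are allowed to have different dimensions.

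For non-solvable groups the answer is negative. Shareshian \cite{Sh} found torsion in the homology of $\A_3(S_{13})$, and Minian and Piterman \cite{MP} showed that the fundamental group of $\A_2(A_{10})$ is not free. For solvable groups the known results point in the opposite direction. Pulkus and Welker \cite{PW} obtained a wedge decomposition which gives a positive answer provided that certain upper intervals $\A_p(H)_{>A}$ are wedges of spheres. Bouc and Th\'evenaz \cite{BT} proved that the elementary abelian subgroups of rank at least two of a $p$-group form a wedge of spheres, Matucci \cite{Mat} obtained Cohen--Macaulay results for Sylow subgroups with cyclic derived subgroup, and the fundamental group is known to be free for all solvable groups \cite{MP}. A positive answer for solvable groups and odd $p$ was stated in \cite{Fu}, but the argument has a gap (see \cite{Bo}), and the recent account in \cite{Pi} quotes the result of Pulkus and Welker in its conditional form.

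In this article we prove that the answer for solvable groups is negative at every prime. In particular the gap in \cite{Fu} cannot be filled. In Section 2 we use Fern\'andez and Minian's generalization of Thomason's theorem \cite{FM} to recover the case of the Pulkus--Welker decomposition that we need. We then introduce the \emph{poset of blocks} $\B(X)$ of a finite poset $X$, which is the new ingredient. Its chains describe the elementary abelian subgroups of a $p$-group whose generators commute when they are comparable in $X$. If $X$ is the proper part of a lattice, every point of $\B(X)$ outside $X$ is either a beat point or isolated, and this determines all the terms of the decomposition.

Our main result is the following realization theorem. Here $C_q\wr P$ denotes the regular wreath product of a cyclic group of order $q$ with $P$.

\begin{theorem*}
Let $p\neq q$ be primes, let $Y$ be a nonempty finite simplicial complex and let $d\geq 0$. There are a finite $p$-group $P$ of class two and integers $s,m\geq 1$ such that
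$$\K(\A_p(C_q\wr P))\simeq \Big(\bigvee^{m}\Sigma^{s}Y\Big)\vee W,$$
where $W$ is a wedge of spheres, each of dimension equal to $s$ or greater than $s+d$. If $p=2$, the dimension $s$ does not occur in $W$.
\end{theorem*}

It follows that every finite abelian group is a direct summand of a homology group of the Quillen complex of some solvable group, at any given prime. (An analogous statement for subrack lattices was obtained recently by Saki and Faghihi \cite{SF}.) There are also solvable groups whose Quillen complex has torsion-free homology and still is not a wedge of spheres. The groups in the theorem have derived length at most three and Sylow $p$-subgroups of class two, and neither bound can be lowered.

The paper ends with an explicit example, valid for all primes, in which $|P|=p^{55}$.

\section{Non-Hausdorff homotopy colimits and posets of blocks}\label{blocks}

All posets and groups are finite. We write $\K(X)$ for the simplicial complex of nonempty chains of a poset $X$, and we give $X$ the topology whose open sets are the downsets. McCord \cite{Mc} constructed a natural weak equivalence $\mu:\K(X)\to X$ which sends each vertex to itself. Hence weakly equivalent posets have homotopy equivalent order complexes. Order preserving maps $f,g$ with $f\leq g$ induce homotopic simplicial maps. A point $x$ is a \emph{beat point} if $X_{<x}$ has a maximum or $X_{>x}$ has a minimum, and in that case $X\smallsetminus\{x\}$ is a strong deformation retract of $X$ \cite{St}. We refer to \cite{Ba} for these facts. The poset obtained from $X$ by adding a new minimum $\hat 0$ and a new maximum $\hat 1$ is denoted by $\hat X$.

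By a \emph{bouquet} we mean a space homotopy equivalent to a finite wedge of spheres of arbitrary nonnegative dimensions. The empty wedge is a point. Adding an isolated point to a nonempty complex is the same as wedging it with $S^0$, so it preserves bouquets. We put $\Sigma^rY=S^{r-1}*Y$, so that $\Sigma^r\emptyset=S^{r-1}$. For nonempty complexes one has $Y*Y'\simeq\Sigma(Y\wedge Y')$. Thus joins distribute over wedges up to homotopy, and a join of bouquets is a bouquet.

Let $I$ be a poset and let $D$ be an $I$-diagram of posets, with transition maps $f_{ij}:D_i\to D_j$ for $i\leq j$. Its Grothendieck construction, or \emph{non-Hausdorff homotopy colimit}, is the poset $\hocolim D$ of pairs $(i,u)$ with $u\in D_i$, where $(i,u)\leq (j,v)$ means that $i\leq j$ and $f_{ij}(u)\leq v$. It is related to the usual homotopy colimit by the following result.

\begin{theorem}[Fern\'andez--Minian {\cite[Thm 3.1]{FM}}]\label{fm}
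Let $E$ be an $I$-diagram of spaces and let $D$ be an $I$-diagram of posets, regarded as finite spaces. If there is a morphism of diagrams $E\to D$ all of whose components are weak equivalences, then there is a weak equivalence $\thocolim E\to\hocolim D$.
\end{theorem}

The components of $E\to D$ need not be induced by maps of posets. We use this freedom to replace the transition maps of a diagram by constant maps. The outcome is a version for finite spaces of the Wedge Lemma of Ziegler and \v Zivaljevi\'c \cite{ZZ}.

\begin{proposition}\label{wedge}
Suppose that $\K(I)$ is contractible, and let $D$ be an $I$-diagram of nonempty posets whose transition maps are inclusions. Assume that there are integers $n_i\geq 0$ such that $\K(D_i)$ is $(n_i-1)$-connected and $\dim\K(D_j)<n_i$ for all $j<i$. Then
$$\K(\hocolim D)\simeq\bigvee_{i\in I}\K(D_i)*\K(I_{>i}).$$
\end{proposition}

\begin{proof}
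Choose a maximal element $u_i$ in each $D_i$. Let $D'$ be the diagram with $D'_i=D_i$ in which the transition map $D'_j\to D'_i$ is constant with value $u_i$ for $j<i$.

The inclusion of the $(n_i-1)$-skeleton in $\K(D_i)$ is homotopic to the constant map at $u_i$. By the homotopy extension property, there is a map $\alpha_i:\K(D_i)\to\K(D_i)$, homotopic to the identity, which sends this skeleton to $u_i$. The skeleton contains $\K(D_j)$ for every $j<i$. Therefore the weak equivalences $\mu\alpha_i:\K(D_i)\to D'_i$ form a morphism of diagrams $\K D\to D'$. Applying Theorem \ref{fm} to this morphism and to $\mu:\K D\to D$, we obtain $\K(\hocolim D)\simeq\K(\hocolim D')$.

Identify $I$ with the subposet $\{(i,u_i)\}$ of $\hocolim D'$. For $i<j$, the maximality of $u_j$ shows that $(i,u)<(j,v)$ if and only if $v=u_j$. Hence $\K(\hocolim D')$ is the union of the subcomplexes $J_i=\K(D_i)*\K(I_{>i})$. A simplex outside $\K(I)$ lies in exactly one $J_i$, and $J_i\cap\K(I)$ is the cone $\K(I_{\geq i})$. Collapsing contractible subcomplexes gives
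\[\K(\hocolim D')\simeq\K(\hocolim D')/\K(I)=\bigvee_{i}J_i/\K(I_{\geq i})\simeq\bigvee_i J_i.\qedhere\]
\end{proof}

To apply this to groups we need Quillen's theorem \cite[Thm 11.2]{Qu}. Let $A$ be an elementary abelian $p$-group of rank $r\geq 1$ acting on a solvable $p'$-group $N$. Then $\K(\A_p(N\rtimes A))$ is $(r-1)$-dimensional and $(r-2)$-connected, so it is homotopy equivalent to a wedge of a certain number $m(A)$ of spheres $S^{r-1}$. Moreover, $m(A)\geq 1$ if the action is faithful.

\begin{corollary}[Pulkus--Welker \cite{PW}]\label{pw}
Let $G=N\rtimes P$, where $P$ is a nontrivial $p$-group and $N$ is a solvable $p'$-group. Then
$$\K(\A_p(G))\simeq\bigvee_{A\in\A_p(P)}\ \bigvee^{m(A)}\Sigma^{\rk A}\,\K(\A_p(P)_{>A}).$$
\end{corollary}

\begin{proof}
Take $I=\A_p(P)$ and $D_A=\A_p(NA)$. If $C$ is a central subgroup of order $p$ of $P$, the inequalities $A\leq AC\geq C$ show that $\K(I)$ is contractible. By Quillen's theorem, Proposition \ref{wedge} applies with $n_A=\rk A-1$ and identifies $\K(\hocolim D)$ with the right-hand side.

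Let $\pi:G\to P$ be the projection. The poset $\hocolim D$ consists of the pairs $(A,E)\in\A_p(P)\times\A_p(G)$ with $\pi(E)\leq A$. Since $(\pi(E),E)\leq(A,E)$, the maps $(A,E)\mapsto E$ and $E\mapsto(\pi(E),E)$ are inverse homotopy equivalences between $\hocolim D$ and $\A_p(G)$.
\end{proof}

We now define the posets which will model the upper intervals in this formula. Fix a finite field $\F$ of characteristic $p$ and a poset $X$. We write $v=(v_a)_{a\in X}$ for the vectors of $\F^X$. The \emph{support} $\supp U$ of a subset $U\subseteq\F^X$ is the set of all $a\in X$ such that $v_a\neq 0$ for some $v\in U$. A nonempty set $S\subseteq X$ is called \emph{indecomposable} if its incomparability graph is connected. This is the graph with vertex set $S$ whose edges are the pairs of incomparable elements.

\begin{definition}[The poset of blocks]
A \emph{block} is a one-dimensional $\F$-subspace $\ell\subseteq\F^X$ with indecomposable support. If $p=2$ we require in addition that the support be a single point. The blocks form a poset $\B(X)$, in which $\ell<\ell'$ if $a<b$ for all $a\in\supp\ell$ and all $b\in\supp\ell'$. A block is \emph{wide} if its support has more than one point.
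\end{definition}

\begin{remark}\label{retract}
The blocks which are not wide are the coordinate lines, and we identify them with the points of $X$. In this way $X$ is a subposet of $\B(X)$, and $\B(X)=X$ if $p=2$. Choosing one point in the support of each block defines an order preserving retraction $\B(X)\to X$.
\end{remark}

An additive subgroup $U\leq\F^X$ is called \emph{admissible} if, for all $v,w\in U$ and all incomparable $a,b\in X$,
\begin{equation}\label{adm}
v_aw_b=v_bw_a\qquad\text{and, in case $p=2$,}\qquad v_av_b=0.
\end{equation}
Given a chain $c$ of $\B(X)$, possibly empty, let $U_c$ be the sum of its blocks. Their supports are disjoint, so $\dim_\F U_c=|c|$.

\begin{proposition}\label{closure}
The subgroups $U_c$ are admissible. For every admissible subgroup $U$ there is a chain $c(U)$ of $\B(X)$ such that, for all chains $c$,
$$U\leq U_c\iff c(U)\subseteq c.$$
Moreover, $c(U_c)=c$ and the map $U\mapsto c(U)$ is order preserving.
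\end{proposition}

\begin{proof}
Let $v,w\in U_c$ and let $a,b$ be incomparable. If $a$ or $b$ is not in $\supp U_c$, all the products in \eqref{adm} vanish. Otherwise $a$ and $b$ belong to the support of the same block $\ell\in c$. Then $p$ is odd, and $v_aw_b=v_bw_a$ because the restrictions of $v$ and $w$ to $\supp\ell$ lie in the line $\ell$. Thus $U_c$ is admissible.

Now let $U$ be admissible, and let $S_1,\ldots,S_r$ be the components of the incomparability graph of $S=\supp U$. Consider incomparable elements $a,b\in S$. If $p=2$, then $U$ is the union of its proper subgroups $\{v_a=0\}$ and $\{v_b=0\}$, which is impossible. So in that case every $S_i$ is a point. If $p$ is odd, choose $w\in U$ with $w_a\neq 0$. Then $v_b=(w_b/w_a)v_a$ for all $v\in U$, and $w_b\neq0$ because $b\in S$. By connectedness, the coordinates indexed by $S_i$ are nonzero scalar multiples of one another on $U$. In both cases the projection of $U$ to $\F^{S_i}$ spans a block $\ell_i$ with support $S_i$.

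For $i\neq j$, a point $y\in S_j$ is comparable with all the points of $S_i$. It is either above all of them or below all of them, since otherwise some edge $\{a,b\}$ of the incomparability graph of $S_i$ would satisfy $a<y<b$. The same holds with $i$ and $j$ interchanged, so $\ell_i$ and $\ell_j$ are comparable. Therefore $c(U)=\{\ell_1,\ldots,\ell_r\}$ is a chain, and $U\leq U_{c(U)}$. This proves the implication from right to left.

Conversely, suppose that $U\leq U_c$. For each $\ell\in c$, the projection of $U$ to $\F^{\supp\ell}$ is zero or spans $\ell$. The supports of the blocks of the second kind cover $S$ and are indecomposable, and points in different supports are comparable. Hence these supports are the $S_i$, and the blocks of the second kind are exactly those of $c(U)$. This gives $c(U)\subseteq c$, with equality when $U=U_c$. Finally, if $U\leq U'$ are admissible, then $U\leq U_{c(U')}$ and so $c(U)\subseteq c(U')$.
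\end{proof}

For an arbitrary poset $X$ and odd $p$, the wide blocks may contribute to the homotopy type of $\B(X)$ in a complicated way. The next result shows that they are easy to remove when $\hat X$ is a lattice.

\begin{proposition}\label{lattice}
Suppose that $\hat X$ is a lattice. For a wide block $\ell$, let $\ell^-$ and $\ell^+$ be the meet and the join of $\supp\ell$ in $\hat X$.
\begin{enumerate}
\item In $\widehat{\B(X)}$, the element $\ell^-$ is the largest one strictly below $\ell$, and $\ell^+$ is the smallest one strictly above $\ell$.
\item By removing beat points, $\B(X)$ can be reduced to the disjoint union of $X$ and a set of isolated points.
\end{enumerate}
\end{proposition}

\begin{proof}
An indecomposable set with more than one point has no minimum and no maximum. Hence $\ell^-\notin\supp\ell$, and therefore $\ell^-<\ell$. Let $\ell'<\ell$ be a block. Every point of $\supp\ell'$ is a lower bound of $\supp\ell$, so it is smaller than or equal to $\ell^-$. If $\ell^-\in\supp\ell'$, then it is the maximum of this set and $\ell'=\ell^-$. If not, $\ell'<\ell^-$. The argument for $\ell^+$ is dual, and this proves (1).

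By (1), a wide block with $\ell^-\neq\hat 0$ or $\ell^+\neq\hat 1$ is a beat point of every subposet of $\B(X)$ which contains $X\cup\{\ell\}$. We may thus remove all these blocks, one at a time. Again by (1), the remaining wide blocks are not comparable with any other block.
\end{proof}

We denote by $\lk(c)$ the link of a chain $c$ in $\K(\B(X))$. In particular $\lk(\emptyset)=\K(\B(X))$.

\begin{corollary}\label{links}
Let $X$ be the face poset of a compact combinatorial manifold $M$, possibly with boundary. Then $\lk(\emptyset)$ is homotopy equivalent to the disjoint union of $M$ and a finite set of points, which is empty if $p=2$. For every nonempty chain $c$, the complex $\lk(c)$ is empty or a bouquet.
\end{corollary}

\begin{proof}
The poset $\hat X$ is a lattice, with meets given by intersection of faces. The first assertion follows from Proposition \ref{lattice} and Remark \ref{retract}.

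If $c=\{\ell_1<\cdots<\ell_r\}$ is nonempty, $\lk(c)$ is the join of the order complexes of the open intervals $(\hat 0,\ell_1),(\ell_1,\ell_2),\ldots,(\ell_r,\hat 1)$ of $\widehat{\B(X)}$. It suffices to show that every open interval $(x,y)$ other than $(\hat 0,\hat 1)$ is empty or has a bouquet as its order complex.

If $x$ or $y$ is wide, then by Proposition \ref{lattice}(1) the interval is empty or has a minimum or a maximum. Otherwise $x,y\in\hat X$, and the interval is $\B(X')$, where $X'$ is the open interval between $x$ and $y$ in $\hat X$. If $y\neq\hat 1$, then $X'$ is the proper part of a Boolean lattice. If $y=\hat 1$, then $X'$ is the face poset of the link of the simplex $x$ in $M$. So $\K(X')$ is empty, a sphere or a ball. In the first case $\B(X')$ is empty. In the other two, $\K(\B(X'))$ is a bouquet by Proposition \ref{lattice}(2), applied to the lattice $[x,y]$.
\end{proof}

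\section{Realization of homotopy types and applications}

In this section we associate a $p$-group to each poset and prove the main theorem. Let $\F$ be the field with $p^e$ elements and let $X$ be a poset which is not a chain. Choose a set $R$ of ordered pairs $(a,b)$ containing exactly one ordering of each pair of incomparable points of $X$. Consider the bilinear map
$$\beta:\F^X\times\F^X\to\F^R,\qquad\beta(v,w)=(v_aw_b)_{(a,b)\in R}.$$
We define $P=P(X,\F)$ to be the set $\F^X\times\F^R$ with the product
$$(v,z)(w,z')=(v+w,\ z+z'+\beta(v,w)).$$
The subgroup $Z=0\times\F^R$ is central and elementary abelian of rank $s=e|R|\geq 1$, and $P/Z=\F^X$. Commutators and $p$-th powers are given by
$$[(v,z),(w,z')]=\big(0,\beta(v,w)-\beta(w,v)\big),\qquad (v,z)^p=\Big(0,\tbinom p2\beta(v,v)\Big).$$
It follows that $P$ has class two, and that the preimage in $P$ of a subgroup $U\leq\F^X$ is elementary abelian if and only if $U$ is admissible. We write $A_c$ for the preimage of $U_c$. It has rank $s+e|c|$, and $A_\emptyset=Z$.

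Groups of class two defined by graphs are classical. For odd $p$ and $e=1$, $P$ is the group that Mekler's construction \cite{Me} assigns to the comparability graph of $X$. The decomposition into blocks in Proposition \ref{closure} is an analogue of the one used by Servatius \cite{Se} to describe centralizers in right-angled Artin groups.

\begin{proposition}\label{upper}
Let $A\in\A_p(P)$. If $A=A_c$ for some chain $c$ of $\B(X)$, then $\K(\A_p(P)_{>A})\simeq\lk(c)$. Otherwise $\K(\A_p(P)_{>A})$ is contractible.
\end{proposition}

\begin{proof}
If $Z\not\leq A$, the inequalities $A'\leq A'Z\geq AZ$ contract $\A_p(P)_{>A}$. Suppose then that $Z\leq A$ and let $U=A/Z$. We identify $\A_p(P)_{>A}$ with the poset of admissible subgroups $U'>U$. By Proposition \ref{closure}, $U'\mapsto U_{c(U')}$ is an order preserving idempotent self-map of this poset, and $U'\leq U_{c(U')}$. The poset is therefore homotopy equivalent to the image of this map.

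If $U\neq U_{c(U)}$, the image has minimum $U_{c(U)}$. If $U=U_c$, the image is isomorphic to the poset of chains which strictly contain $c$. This is the face poset of $\lk(c)$.
\end{proof}

\begin{theorem}\label{formula}
Let $P=P(X,\F)$ act faithfully on a solvable $p'$-group $N$. Then
$$\K(\A_p(N\rtimes P))\simeq\bigvee_{c}\ \bigvee^{m(A_c)}\Sigma^{s+e|c|}\lk(c),$$
where $c$ runs over all the chains of $\B(X)$, including the empty one, and every multiplicity $m(A_c)$ is positive.
\end{theorem}

\begin{proof}
Substitute Proposition \ref{upper} in Corollary \ref{pw}. The multiplicities are positive by Quillen's theorem, since each $A_c$ acts faithfully on $N$.
\end{proof}

We can now prove the result stated in the introduction.

\begin{theorem}\label{main}
Let $p\neq q$ be primes, let $Y$ be a nonempty finite simplicial complex and let $d\geq 0$. There are a finite $p$-group $P$ of class two and integers $s,m\geq 1$ such that
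$$\K(\A_p(C_q\wr P))\simeq \Big(\bigvee^{m}\Sigma^{s}Y\Big)\vee W,$$
where $W$ is a wedge of spheres, each of dimension equal to $s$ or greater than $s+d$. If $p=2$, the dimension $s$ does not occur in $W$.
\end{theorem}

\begin{proof}
Embed $Y$ as a subpolyhedron of some $\mathbb R^n$ with $n\geq 1$, and let $M$ be a triangulated regular neighborhood of it. Then $M$ is a compact combinatorial $n$-manifold with boundary and $M\simeq Y$ \cite[Ch. 3]{RS}. The face poset $X$ of $M$ is not a chain. Take $e=d+2$ and $P=P(X,\F)$. We have $C_q\wr P=N\rtimes P$, where $N=\F_q[P]$ is the regular module, so Theorem \ref{formula} applies. Put $m=m(Z)$.

By Corollary \ref{links}, the empty chain contributes $m$ copies of the $s$-fold suspension of $Y\vee S^0\vee\cdots\vee S^0$, with no summand $S^0$ if $p=2$. This gives $m$ copies of $\Sigma^sY$ and, for odd $p$, some spheres of dimension $s$. If $c$ is nonempty, the same corollary shows that $\Sigma^{s+e|c|}\lk(c)$ is homotopy equivalent to a wedge of spheres of dimension at least $s+e-1>s+d$.
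\end{proof}

The first consequence is that, after a shift and up to a common multiplicity, the homology can be prescribed in any finite range of degrees.

\begin{corollary}\label{homology}
Let $p$ be a prime and let $T_1,\ldots,T_d$ be finitely generated abelian groups. There are a solvable group $G$ and integers $s,m\geq 1$ such that
$$H_{s+i}(\K(\A_p(G));\Z)\cong T_i^{\,m}\qquad\text{for }1\leq i\leq d.$$
If $p$ is odd, $G$ can be chosen of odd order. In particular, for every prime $p$ there is a solvable group whose Quillen complex is not a bouquet.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to a wedge of Moore spaces $Y$ with $H_i(Y;\Z)\cong T_i$ and to an odd prime $q\neq p$. For the last assertion take $T_1=\Z/2$, and note that a bouquet has torsion-free homology.
\end{proof}

Torsion is not the only obstruction.

\begin{corollary}
For every prime $p$ there is a solvable group $G$ such that $\K(\A_p(G))$ is simply connected, has torsion-free homology and is not a bouquet.
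\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to a triangulation of $\mathbb{CP}^2$. In the construction $s\geq e\geq 2$, so the Quillen complex is simply connected, and its homology is free. The Steenrod operation $Sq^2$ is nonzero on $\Sigma^s\mathbb{CP}^2$, whereas it vanishes on every bouquet.
\end{proof}

Next we consider the upper intervals themselves. Let $\A_p^{\geq r}(P)$ be the poset of elementary abelian subgroups of $P$ of rank at least $r$. The following result shows that the theorem of Bouc and Th\'evenaz on $\A_p^{\geq2}(P)$ does not extend to all $r$.

\begin{corollary}
Let $Y$ be a nonempty finite simplicial complex. There are a $p$-group $P$ of class two and a central elementary abelian subgroup $Z$, of rank $s$, such that $\K(\A_p(P)_{>Z})$ and $\K(\A_p^{\geq s+1}(P))$ are both homotopy equivalent to the disjoint union of $Y$ and a finite set of points. If $p=2$, they are homotopy equivalent to $Y$.
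\end{corollary}

\begin{proof}
Take $P$ as in the proof of Theorem \ref{main}. The assertion about $\A_p(P)_{>Z}$ follows from Proposition \ref{upper} and Corollary \ref{links}. The map $A\mapsto AZ$ is a deformation retraction of $\A_p^{\geq s+1}(P)$ onto $\A_p(P)_{>Z}$.
\end{proof}

\begin{remark}
Neither the suspensions nor the spheres can be omitted from Theorem \ref{main}. The Quillen complex of a solvable group has free fundamental group \cite{MP}, and if it is not contractible it has nonzero reduced rational homology \cite[\S 12]{Qu}.

The bounds on the class and on the derived length are also optimal. Suppose that $G$ is solvable with a nontrivial abelian Sylow $p$-subgroup $S$, and let $N=O_{p'}(G)$. The subgroup $O_p(G/N)$ contains its centralizer in $G/N$ \cite[Lemma 1.2.3]{HH}, so it equals $SN/N$. Hence $\A_p(G)=\A_p(N\Omega_1(S))$, and its order complex is a bouquet by Quillen's theorem. Now let $G$ be metabelian, of order divisible by $p$. If $O_p(G)\neq 1$, its Quillen complex is contractible \cite[Prop 2.4]{Qu}. If $O_p(G)=1$, the abelian group $G'$ is a $p'$-group, so $S$ is abelian and the previous argument applies.
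\end{remark}

To exhibit torsion it is not necessary to start from a lattice, and this allows smaller groups.

\begin{example}
The quotient of the boundary of a cube by the antipodal map is a regular cell structure on $\mathbb{RP}^2$ with $4$ vertices, $6$ edges and $3$ squares. Let $X$ be its face poset, which has $13$ points. There are $12$ incidences of each of the three types vertex--edge, vertex--square and edge--square. Thus $|R|=\binom{13}{2}-36=42$, and $P=P(X,\F_p)$ has order $p^{55}$.

By Remark \ref{retract}, $\K(X)\cong\mathbb{RP}^2$ is a retract of $\lk(\emptyset)$. By Theorem \ref{formula}, $\Sigma^{42}\lk(\emptyset)$ is a wedge summand of $\K(\A_p(C_q\wr P))$. Therefore, for any two distinct primes $p$ and $q$, the group
$$H_{43}\big(\K(\A_p(C_q\wr P));\Z\big)$$
has a direct summand isomorphic to $\Z/2$.
\end{example}

\end{document}
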